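\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sm}{{\mathfrak S}_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\pt}{{\rm pt}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}
\title[Lagrangian spheres]
{Non-existence of Lagrangian spheres in the known higher dimensional hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible holomorphic symplectic manifold of complex dimension $2n\geq 4$, of any of the known deformation types. We prove that $X$ contains no Lagrangian sphere, and no Lagrangian rational homology sphere, for any real symplectic form.

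The class of such a sphere would have square $\pm2$ in the lattice of middle cohomology classes orthogonal to all cup products. This lattice vanishes for the types $K3^{[n]}$ and $OG10$. We calculate its rank for generalized Kummer varieties and for $OG6$, and show that it has no vector of square $\pm 2$. In the $OG6$ case the lattice is detected by $256$ quadric threefolds and their images under a monodromy reflection.

As applications we obtain restrictions on Lefschetz fibrations, and on Ricci-flat K\"ahler manifolds containing a Lagrangian sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A compact K\"ahler manifold $X$ is {\em irreducible holomorphic symplectic}, or {\em hyperk\"ahler}, if $\pi_1(X)$ is trivial and the holomorphic two-forms on $X$ are the multiples of a single nowhere degenerate form \cite{beauville}. Write $\dim_\CC X=2n$. We say that $X$ is {\em of known type} if it is a deformation of a Hilbert scheme of points on a $K3$ surface (type $K3^{[n]}$), of a generalized Kummer variety (type $Kum_n$), or of one of O'Grady's manifolds $OG6$ and $OG10$ \cite{beauville,og10,og6}. Unless stated otherwise, the word {\em Lagrangian} refers to a real symplectic form, such as a K\"ahler form.

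Many K\"ahler $K3$ surfaces contain Lagrangian spheres, and the Dehn twists along them are a basic tool in their symplectic topology. Under mirror symmetry, Lagrangian spheres correspond to spherical objects of the derived category \cite{seidel-thomas}. For $n\geq 2$ the twists one encounters are instead those along Lagrangian copies of $\CC\PP^n$, and their mirrors \cite{seidel,huybrechts-thomas}. It has been conjectured that spherical objects do not exist when $n\geq 2$; see the introduction of \cite{yoshida}. Beckmann proved the following.

\begin{thm}\label{thm-beckmann}
(\cite{beckmann}, Theorem 1.9)
A projective hyperk\"ahler manifold $X$ of dimension greater than two carries no spherical sheaf. If $X$ is of type $K3^{[n]}$ or $OG10$, then $D^b(X)$ contains no spherical object.
\end{thm}

We consider the symplectic side of the problem: can a hyperk\"ahler manifold of dimension greater than two contain a Lagrangian sphere? Studying nodal degenerations does not decide this, as there is no general theorem realizing Lagrangian spheres as vanishing cycles (compare \cite{donaldson}). The answer is negative for all known types.

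\begin{thm}\label{thm-main}
Let $X$ be a hyperk\"ahler manifold of known type and of dimension $2n\geq 4$. Let $\omega$ be any symplectic form on the underlying smooth manifold. Then $(X,\omega)$ contains no Lagrangian rational homology sphere.
\end{thm}

Engel and Marquand have announced, without a complete proof, that every hyperk\"ahler manifold with $b_2\geq 5$ is of known type \cite{engel-marquand}. We do not use this. If it is granted, Theorem \ref{thm-main} leaves out only hypothetical manifolds with $b_2\leq 4$. Our method depends on the geometry of the known examples and does not apply to those.

Let $D(X)\subset H^{2n}(X,\QQ)$ be the span of the cup products of two classes of positive degree. Let
\[
N(X) \ := \ D(X)^\perp \ \subset \ H^{2n}(X,\QQ)
\]
be its orthogonal complement for the intersection pairing. A rational class is {\em integral} if it lies in the image of $H^{2n}(X,\ZZ)$. Let $\g$ be the Looijenga-Lunts-Verbitsky algebra, i.e., the Lie algebra of endomorphisms of $H^*(X,\RR)$ generated by all Lefschetz $\mathfrak{sl}_2$-triples \cite{looijenga-lunts,verbitsky}.

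\begin{lem}\label{lem-class}
Assume that $n\geq 2$.
\begin{enumerate}
\item\label{item-root}
The class $\ell$ of a Lagrangian rational homology sphere in $X$ is an integral class of $N(X)$, and $\ell\cdot\ell=\pm2$.
\item\label{item-invariant}
The algebra $\g$ annihilates $N(X)$.
\end{enumerate}
\end{lem}

Theorem \ref{thm-main} is therefore a consequence of the next statement.

\begin{thm}\label{thm-lattice}
Let $X$ be of known type, with $n\geq 2$.
\begin{enumerate}
\item If $X$ is of type $K3^{[n]}$ or $OG10$, then $N(X)=0$.
\item If $X$ is of type $Kum_n$, then
\[
\dim N(X)=(n+1)^4\prod_{p\mid n+1}(1-p^{-4}),
\]
where $p$ runs over primes. Every non-zero integral class $\ell\in N(X)$ satisfies $|\ell\cdot\ell|\geq 3$.
\item If $X$ is of type $OG6$, then $\dim N(X)=240$. Every non-zero integral class $\ell\in N(X)$ satisfies $|\ell\cdot\ell|\geq 5$.
\end{enumerate}
\end{thm}

The idea of testing a spherical class against cup products is Beckmann's, in the setting of Theorem \ref{thm-beckmann}. We claim no novelty for part (1), and include its short proof for completeness. The new content lies in parts (2) and (3).

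For these two types rational cohomology gives no obstruction. As $X$ is formal \cite{dgms}, the space $N(X)$ is Poincar\'e dual to the image of $\pi_{2n}(X)\otimes\QQ$. So $X$ has many homologically non-trivial spheres of middle dimension, and one must control the integral structure. For generalized Kummer fourfolds the integral middle cohomology was studied by Hassett and Tschinkel \cite{hassett-tschinkel} and determined by Kapfer and Menet \cite{kapfer-menet}. We avoid calculating it. We show instead that $N(X)$ lies in the span of the $n$-dimensional components of certain fibers of a birational contraction, and that a finite abelian group permutes these fibers simply transitively. An integral class then gives an integer valued function on the group, which we estimate by Fourier analysis. For $OG6$ the evident fibers account for only half of $N(X)$. The other half is supplied by one of the monodromy reflections constructed by Markman \cite{markman}.

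Section \ref{sec-llv} contains the proof of Lemma \ref{lem-class} and the $OG10$ case. In section \ref{sec-permutations} we find the indecomposable elements of certain algebras attached to symmetric groups. The proof of Theorem \ref{thm-lattice} is completed in section \ref{sec-lattices}. Two examples are worked out in section \ref{sec-examples}, and section \ref{sec-generalizations} treats Lefschetz fibrations and Ricci-flat manifolds. Theorem \ref{thm-lattice} is a topological statement, so we are free to choose one manifold in each deformation type.

\section{Spherical classes via the Lefschetz algebra}\label{sec-llv}

\begin{proof}[Proof of Lemma \ref{lem-class}]
(\ref{item-root}) Let $L$ be the sphere, with either orientation. Every rational class of degree strictly between $0$ and $2n$ restricts to zero on $L$. Hence $D(X)$ is orthogonal to $\ell$. The normal bundle of $L$ is isomorphic to $T^*L$, so $\ell\cdot\ell=\pm\chi(L)=\pm2$.

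(\ref{item-invariant}) Let $\ell\in N(X)$ and $\alpha\in H^2(X,\RR)$. As $2n-2>0$, the class $\alpha\ell$ pairs to zero with $H^{2n-2}(X,\RR)$, and so $\alpha\ell=0$. Thus $\ell$ is a highest weight vector of weight zero for every Lefschetz triple. The whole triple then annihilates $\ell$.
\end{proof}

Denote by $V$ the standard representation of $\g\cong\mathfrak{so}(4,b_2-2)$, and by $V_\mu$ the irreducible representation with highest weight $\mu$.

\begin{thm}\label{thm-gklr}
(\cite{gklr}, Theorem 1.1)
As a $\g$-module, $H^*(X,\RR)$ is isomorphic to
\[
\begin{array}{ll}
V_{(3)}\oplus V_{(1,1,1)}\oplus V^{\oplus 135}\oplus \RR^{\oplus 240}
& \mbox{for type } OG6,\\
V_{(5)}\oplus V_{(2,2)} & \mbox{for type } OG10.
\end{array}
\]
\end{thm}

The second module has no trivial summand. So $N(X)=0$ for type $OG10$.

\section{Products of permutations}\label{sec-permutations}

For $g$ in the symmetric group $\Sm$, let $|g|$ be $m$ minus the number of cycles of $g$, fixed points included. It is the codimension of the fixed space of $g$ in $\QQ^m$. Hence $|gh|\leq |g|+|h|$. If equality holds, the fixed space of $gh$ is the intersection of those of $g$ and $h$, so the cycles of $gh$ are the orbits of $\langle g,h\rangle$.

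Let $S$ be a projective $K3$ surface or an abelian surface, with point class $\pt\in H^4(S)$. Let $M$ be either $S^m$ or, if $S=A$ is abelian, the kernel $A^m_0$ of the sum $A^m\rightarrow A$. Cohomology has complex coefficients in this section. Set
\[
R(M) \ := \ \Big(\bigoplus_{g\in\Sm}H^{*-2|g|}(M^g)\Big)^{\Sm}.
\]
We define the product of $\alpha\in H^*(M^g)$ and $\beta\in H^*(M^h)$ to be the cup product of their restrictions to $M^{gh}=M^g\cap M^h$ if $|gh|=|g|+|h|$, and to be zero otherwise. This makes $R(M)$ a graded algebra, and restriction $R(A^m)\rightarrow R(A^m_0)$ is a homomorphism. An element is {\em decomposable} if it is a sum of products of two elements of positive degree. The symbol $\equiv$ denotes congruence modulo decomposable elements.

A cyclically ordered subset $I\subset\{1,\dots,m\}$ of size $k\geq1$ determines a $k$-cycle $g_I$, and a map ${\rm pr}_I:M^{g_I}\rightarrow S$ given by any coordinate in $I$. For $\gamma\in H^*(S)$ set
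\[
c_k(\gamma):=\sum_{|I|=k}{\rm pr}_I^*\gamma\ \in \ R(M),
\]
where the term indexed by $I$ lies in the summand of $g_I$. Its degree is $2(k-1)+\deg\gamma$. The part of $R(M)$ supported on the conjugacy class of $g$ is the space of invariants of the centralizer of $g$ in $H^*(M^g)$. On this part $c_1(\gamma)$ acts by cup product with the restriction of $\sum_i{\rm pr}_i^*\gamma$.

Given a divisor $e$ of $m$, let $I_e\subset R(S^m)$ be the part supported on permutations all of whose cycle lengths are divisible by $e$. It is an ideal. Let $u_e\in I_e$ be the sum of the unit classes over all permutations consisting of $m/e$ cycles of length $e$. Its degree is $2(m-m/e)$. Note that $I_1=R(S^m)$ and $u_1=1$. For $e=1$ the next lemma is a form of the generation theorem of Li, Qin and Wang \cite{lqw}.

\begin{lem}\label{lem-generation}
The ideal $I_e$ is spanned by the products $c_{k_1}(\gamma_1)\cdots c_{k_r}(\gamma_r)u_e$, with $r\geq 0$.
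\end{lem}

\begin{proof}
Choose $k_1,\dots,k_r\geq 1$ with $w:=\sum k_j\leq m/e$. Take a permutation with $r$ marked cycles, of lengths $ek_1,\dots,ek_r$, and with $m/e-w$ further cycles of length $e$. Pull back a class $\gamma_j$ from the $j$-th marked cycle, multiply these classes in order, and average over $\Sm$. Call the result an element of weight $w$. Such elements span $I_e$, by the K\"unneth formula. We argue by induction on $w$.

The product in the statement is a sum over tuples $(I_1,\dots,I_r,h)$, where $|I_j|=k_j$ and $h$ occurs in $u_e$. Consider first the tuples for which $\bigcup I_j$ meets $w$ distinct cycles of $h$. They form one $\Sm$-orbit. For each of them, $g_{I_j}$ merges $k_j$ cycles of $h$ into one, and the lengths $|\cdot|$ add. Their total contribution is thus a positive multiple of the given element of weight $w$.

In any other non-zero term, fewer than $w$ cycles of $h$ are met. These are merged into cycles of length divisible by $e$, and the remaining cycles of $h$ are unchanged and carry the unit class. So the other terms add up to a combination of elements of smaller weight.
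\end{proof}

\begin{lem}\label{lem-K3}
If $S$ is a $K3$ surface and $m\geq 3$, then every element of degree $2m$ in $R(S^m)$ is decomposable.
\end{lem}

\begin{proof}
By Lemma \ref{lem-generation} it suffices to treat $c_m(\gamma)$, for $\gamma\in H^2(S)$, and $c_{m-1}(\pt)$. We have $c_1(\gamma)c_m(1)=m\,c_m(\gamma)$.

Set $k=m-1\geq 2$. The part of $R(S^m)$ supported on $k$-cycles is $H^*(S\times S)$, placed in positive degrees. On it $c_1(\gamma)$ acts as $k\gamma\otimes1+1\otimes\gamma$, and $c_k(\pt)=\pt\otimes1$. Choose $\gamma\in H^2(S)$ with $\gamma^2=\pt$. Multiplying $\gamma\otimes1$ and $1\otimes\gamma$ by $c_1(\gamma)$, and $1\otimes 1$ by $c_1(\pt)$, we get
\[
k\,\pt\otimes1+\gamma\otimes\gamma\ \equiv\
k\,\gamma\otimes\gamma+1\otimes\pt\ \equiv\
k\,\pt\otimes1+1\otimes\pt\ \equiv\ 0.
\]
Hence $(k+k^2)\,\pt\otimes1\equiv0$.
\end{proof}

Now let $M=A^m_0$. The group $G:=A[m]\cong(\ZZ/m)^4$ acts on $M$ by diagonal translations, and hence on the algebra $R(M)$. A subscript $\chi$ denotes the eigenspace of a character $\chi$. For a treatment of these eigenspaces by local systems, see \cite{nieper}.

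\begin{lem}\label{lem-characters}
Let $\chi$ be a character of $G$ of order $e$.
\begin{enumerate}
\item\label{item-lowest}
$R(M)_\chi$ vanishes in degrees less than $2(m-m/e)$. If $e=m$, it is one-dimensional and lies in degree $2m-2$.
\item\label{item-middle}
If $1<e<m$, then every element of $R(M)_\chi$ of degree $2m-2$ is decomposable.
\item\label{item-trivial}
The same holds for $e=1$, provided that $m\geq 4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ have cycle lengths $\lambda_1,\dots,\lambda_r$, with greatest common divisor $d$. Then $M^g=\{y\in A^r:\sum\lambda_iy_i=0\}$. Its connected components are the fibers of the map $y\mapsto\sum(\lambda_i/d)y_i$ onto $A[d]$. Each is a translate of an abelian subvariety of $A^r$, so $H^*(A^r)$ surjects onto its cohomology. The group $G$ permutes the components transitively. Their stabilizer $dG$ acts on them by translations, hence trivially on cohomology. Consequently $H^*(M^g)_\chi$ vanishes unless $e\mid d$, and in that case it restricts isomorphically to the cohomology of one component.

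Write $\chi(\tau)=\chi_0((m/e)\tau)$, with $\chi_0$ a character of $A[e]$. If $e\mid d$, then
\[
\varphi(y):=\chi_0\Big(\sum(\lambda_i/e)y_i\Big)
\]
is a locally constant function on $M^g$, and $\varphi(y+\tau)=\chi(\tau)\varphi(y)$. So $\alpha\mapsto\varphi\cdot\alpha|_{M^g}$ maps $H^*(A^r)$ onto $H^*(M^g)_\chi$. The functions $\varphi$ are compatible with the action of $\Sm$, and with restriction when cycles are merged. We obtain a surjection of graded $R(A^m)$-modules
\[
I_e\longrightarrow R(M)_\chi.
\]
If $e=m$, only $m$-cycles contribute, and their fixed loci are finite. Part (\ref{item-lowest}) follows. If $1<e<m$, then $0<\deg u_e<2m-2$, and part (\ref{item-middle}) follows from Lemma \ref{lem-generation}.

For part (\ref{item-trivial}) the same lemma leaves the elements $c_m(1)$, $c_{m-1}(\gamma)$ with $\gamma\in H^2(A)$, and $c_{m-2}(\pt)$. The product $c_2(1)c_{m-1}(1)$ is a positive multiple of $c_m(1)$. The fixed locus of an $(m-1)$-cycle is $\{(y,-(m-1)y)\}\cong A$, so
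\[
c_1(\gamma)c_{m-1}(1)=\big((m-1)+(m-1)^2\big)c_{m-1}(\gamma).
\]

Finally set $k=m-2\geq2$, and let $g$ be a $k$-cycle. Then
\[
M^g=\{(y,y',y'')\ : \ ky+y'+y''=0\},
\]
and the centralizer acts through the exchange of $y'$ and $y''$. Put $z=y'-y''$. The isogeny $(y,z):M^g\rightarrow A\times A$ identifies the part of $R(M)$ supported on $k$-cycles with $H^*(A)\otimes H^{\rm even}(A)$, placed in positive degrees. The element $c_k(\pt)$ becomes $P:=\pt\otimes1$.

Up to isogeny, $y'$ and $y''$ are $(-ky\pm z)/2$. Let $\gamma_i$ and $\gamma^i$, $1\leq i\leq6$, be dual bases of $H^2(A)$. On this part of $R(M)$ the elements $c_1(\gamma)$, $\gamma\in H^2(A)$, and $c_1(\pt)$ therefore act respectively as
\begin{gather*}
\tfrac12\big(km\,\gamma\otimes1+1\otimes\gamma\big),\\
kP+\tfrac18\Big(k^4P+k^2\sum_i\gamma_i\otimes\gamma^i+1\otimes\pt\Big).
\end{gather*}
Multiplying the first by $\beta\otimes1$ and by $1\otimes\beta$, for $\beta\in H^2(A)$, gives
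\[
\beta\otimes\gamma\equiv-km(\beta\cdot\gamma)P
\qquad\mbox{and}\qquad
1\otimes\pt\equiv k^2m^2P.
\]
Multiplying the second by $1\otimes1$ now gives
\[
0\ \equiv\ \Big(k+\tfrac18(k^4-6k^3m+k^2m^2)\Big)P\ =\ \tfrac12km(1-k^2)P.
\]
As $k\geq2$, the element $P$ is decomposable.
\end{proof}

\section{The lattices}\label{sec-lattices}

\subsection{Hilbert schemes and orbifold cohomology}
Let $K_{m-1}(A)\subset A^{[m]}$ be the generalized Kummer variety, i.e., the locus of subschemes with sum zero.

\begin{thm}\label{thm-orbifold}
(\cite{lehn-sorger-cup,fantechi-goettsche} for Hilbert schemes, \cite{ftv} for generalized Kummer varieties)
Let $(X,M)$ be $(S^{[m]},S^m)$, with $S$ a projective $K3$ surface, or $(K_{m-1}(A),A^m_0)$. Then $H^*(X,\CC)$ is isomorphic, as a graded algebra, to the orbifold cohomology of $[M/\Sm]$. In the second case the isomorphism is given by non-zero multiples of the incidence correspondences $(X\times_{M/\Sm}M^g)_{\rm red}$, and so is $A[m]$-equivariant.
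\end{thm}

Orbifold cohomology has the same underlying graded space as $R(M)$. Its product maps the summands of $g$ and $h$ to that of $gh$. It is given by restriction to $M^g\cap M^h$, multiplication by the Euler class of an obstruction bundle, and push-forward to $M^{gh}$. If $|gh|=|g|+|h|$, that bundle has rank zero and the product is the one of section \ref{sec-permutations}. Thus $R(M)$ is the graded algebra associated to the filtration of $H^*(X,\CC)$ by $|g|$.

Every decomposable element of $R(M)$ lies in the associated graded space of the decomposable elements of $H^*(X,\CC)$. Moreover $N(X)$ is dual to $H^{2n}(X,\QQ)/D(X)$. Hence
\begin{equation}\label{eq-bound}
\dim N(X)\ \leq\ \dim\big(R(M)^{2n}/\mbox{decomposable elements}\big).
\end{equation}
In the Kummer case the same inequality holds for the parts on which $G$ acts by characters of any given order.

Lemma \ref{lem-K3} now shows that $N(S^{[n]})=0$ for $n\geq3$. For $n=2$, recall that $\Sym^2H^2(X)$ injects into $H^4(X)$ \cite{verbitsky}. For $S^{[2]}$ both spaces have dimension $276$. This proves part (1) of Theorem \ref{thm-lattice}.

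\subsection{Generalized Kummer varieties}\label{sec-kummer}
Set $m=n+1\geq3$, $X=K_n(A)$, and $G=A[m]$. For $\tau\in G$, let $B_\tau\subset X$ be the locus of subschemes supported at $\tau$. It is a fiber of the Hilbert-Chow contraction, and is irreducible of dimension $n$ \cite{briancon}. Let $b_\tau$ be its class.

Let $B\subset A^{[m]}$ be the locus of subschemes supported at a single, arbitrary point. Ellingsrud and Str{\o}mme proved that $[B]\cdot[B_\tau]=(-1)^nm$ in $A^{[m]}$ \cite{ellingsrud-stromme}. The inverse image of $B$ under the \'etale translation map $A\times X\rightarrow A^{[m]}$ is $A\times\bigcup B_\tau$. So $[B]$ restricts to $\sum b_\tau$. As the $B_\tau$ are disjoint,
\begin{equation}\label{eq-gram}
b_\tau\cdot b_{\tau'}=(-1)^nm\,\delta_{\tau,\tau'}.
\end{equation}

\begin{prop}\label{prop-kummer-span}
The classes $b_\chi:=\sum_\tau\chi(\tau)b_\tau$, where $\chi$ runs over the characters of $G$ of order $m$, form a basis of $N(X)\otimes\CC$.
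\end{prop}

\begin{proof}
These classes are linearly independent, by (\ref{eq-gram}). We first show that they lie in $N(X)\otimes\CC$. It suffices to see that no character of order $m$ occurs in $D(X)$. Consider a product of two non-zero eigenvectors, of positive degrees adding up to $2n$. Neither character has order $m$, by Lemma \ref{lem-characters} (\ref{item-lowest}). If their product has order $m$, then both are non-trivial. By the same lemma both degrees are then at least $m$, which contradicts $2n<2m$.

If $m\geq4$, then Lemma \ref{lem-characters} and (\ref{eq-bound}) bound $\dim N(X)$ by the number of characters of order $m$. If $m=3$, then $b_2(X)=7$ and $b_4(X)=108$ (see \cite{hassett-tschinkel}), so $\dim N(X)\leq108-28=80$. This is again the number of characters of order $m$.
\end{proof}

The dimension formula in Theorem \ref{thm-lattice} (2) follows. Let $\ell\in N(X)$ be a non-zero integral class, and define $a:G\rightarrow\ZZ$ by $a(\tau)=\ell\cdot b_\tau$. By the proposition and (\ref{eq-gram}),
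\begin{equation}\label{eq-ell}
\ell=\frac{(-1)^n}{m}\sum_\tau a(\tau)b_\tau,\qquad
|\ell\cdot\ell|=\frac1m\sum_\tau a(\tau)^2,\qquad
\sum_\tau a(\tau)=0.
\end{equation}

Call a direct summand of $G$ isomorphic to $(\ZZ/m)^2$ a {\em plane}. We test $\ell$ against projective spaces of divisors on elliptic curves. A related test, on a product of elliptic curves, is used in \cite{brane}, Proposition 3.1, to distinguish the classes $b_\tau$ modulo $2$.

\begin{lem}\label{lem-congruence}
The sum of $a$ over any coset of any plane is divisible by $m$.
\end{lem}

\begin{proof}
Write $A=\RR^4/\ZZ^4$. The linear complex structures on $\RR^4$ inducing the given orientation form a connected manifold. Over it the generalized Kummer manifolds form a smooth proper family, in which the classes $b_\tau$ are locally constant. Hence the first formula in (\ref{eq-ell}) defines an integral class for each of these complex structures.

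Let $\Pi$ be a plane. The map $SL_4(\ZZ)\rightarrow SL_4(\ZZ/m)$ is surjective, so $\Pi$ comes from a direct summand of $\ZZ^4$ of rank two. We may therefore assume that $A=E\times E'$ is a product of elliptic curves and $\Pi=E[m]\times\{0\}$.

Fix $t\in E'[m]$. The divisors of degree $m$ on $E\times\{t\}$ with sum zero form a subvariety $P_t\cong\PP^n$ of $X$. It misses $B_\tau$ unless $\tau\in E[m]\times\{t\}$, and then it meets $B_\tau$ only in the divisor $m\tau$.

This intersection is transversal. Choose linear coordinates $(x,y)$ centered at $\tau$, with $E\times\{t\}=\{y=0\}$. A neighborhood of the point in $A^{[m]}$ consists of ideals $(f(x),y-h(x))$, with $f$ monic of degree $m$ and $\deg h<m$. The coefficients of $f$ and $h$ are coordinates. Now $P_t$ lies in $\{h=0\}$, while $B_\tau=\{f=x^m,\ h(0)=0\}$. So the two $n$-dimensional tangent spaces meet in zero.

It follows that the integer $\ell\cdot[P_t]$ equals $\frac{(-1)^n}{m}\sum_{\tau\in E[m]\times\{t\}}a(\tau)$.
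\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lattice} (2)]
Suppose that $|\ell\cdot\ell|\leq2$. Then
\begin{equation}\label{eq-small}
\sum|a(\tau)|\ \leq\ \sum a(\tau)^2\ \leq\ 2m.
\end{equation}
By Proposition \ref{prop-kummer-span} there is a character $\chi$ of order $m$ with $\sum\chi(\tau)a(\tau)\neq0$. Its kernel is a direct summand isomorphic to $(\ZZ/m)^3$. Choose a basis of the kernel, and let $\Pi_1,\Pi_2,\Pi_3$ be the three coordinate planes.

Let $a_i:G/\Pi_i\rightarrow\ZZ$ be the function obtained by summing $a$ over cosets. It is non-zero, since $\chi$ factors through $G/\Pi_i$. Its values lie in $m\ZZ$, by Lemma \ref{lem-congruence}, and add up to zero. Hence $\sum|a_i|\geq2m$. In view of (\ref{eq-small}), the function $a_i$ takes the values $m$ and $-m$ once each and vanishes elsewhere, and no cancellation occurs in any coset.

The set where $a>0$ thus lies in one coset of $\Pi_i$, for each $i$. As $\Pi_1\cap\Pi_2\cap\Pi_3=0$, it is a single point, at which $a$ takes the value $m$. This contradicts (\ref{eq-small}), because $m^2>2m$.
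\end{proof}

\subsection{O'Grady's six-dimensional manifold}
We need two facts about contractions. Let $\pi:X\rightarrow\overline Y$ be a birational morphism from a projective hyperk\"ahler manifold of dimension $2n$ onto a normal projective variety. Denote by $(\bullet,\bullet)$ the Beauville-Bogomolov pairing on $H^2(X)$.

\begin{thm}\label{thm-definite}
(\cite{kaledin,dcm})
The morphism $\pi$ is semi-small, so its fibers have dimension at most $n$. The intersection matrix of the $n$-dimensional irreducible components of a fiber, multiplied by $(-1)^n$, is positive definite.
\end{thm}

\begin{thm}\label{thm-markman}
(\cite{markman}, Lemmas 1.2, 4.1, 4.3, 4.10 and 4.23 of the arXiv version)
The classes of the prime divisors contracted by $\pi$ are linearly independent. Let $E$ be one of them.
\begin{enumerate}
\item\label{item-curve}
We have $(E,E)<0$. Integration over a component of a general fiber of $E\rightarrow\pi(E)$ is a non-zero multiple of the linear form $(E,\bullet)$.
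\item\label{item-reflection}
There is a monodromy operator of $H^*(X,\ZZ)$ which acts on $H^2(X,\ZZ)$ as the reflection in $E$, and which is induced by an algebraic cycle supported on $X\times_{\overline Y}X$.
\end{enumerate}
\end{thm}

The operator comes from an element of the Galois group of the cover $Def(X)\rightarrow Def(\overline Y)$. Lemma 4.3 of \cite{markman} mentions only the action of the cyc le on $H^2$. The cycle is constructed there as a limit of graphs of isomorphisms between nearby fibers, so it induces the monodromy operator in every degree.

We now recall the geometry of $OG6$. Let $(J,\Theta)$ be the Jacobian of a very general curve of genus two, and $\widehat J$ its dual. Let $Y$ be the fiber over zero of the Albanese map of the moduli space of semi-stable sheaves on $J$ with rank $2$, $c_1=0$ and $c_2=2$. Let $X\rightarrow Y$ be O'Grady's resolution \cite{og6}.

\begin{enumerate}
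\item[(a)] The resolution is the blow-up of the reduced singular locus $\Sigma$, and has an irreducible exceptional divisor $\widetilde\Sigma$. The locus $\Sigma$ contains the set $\Omega$ of the $256$ points $(I_p\otimes\xi)^{\oplus2}$, with $p\in J[2]$ and $\xi\in\widehat J[2]$. The fiber $Q_x$ over $x\in\Omega$ is a smooth quadric threefold, Lagrangian for the holomorphic two-form \cite{og6,lehn-sorger-og}. In particular $[Q_x]\cdot[Q_x]=-\chi(Q_x)=-4$.
\item[(b)] The group $\Gamma:=J[2]\times\widehat J[2]$ acts on $Y$ and $X$, by translation and tensor product. It acts simply transitively on $\Omega$, and trivially on $H^2(X)$ \cite{mongardi-wandel}.
\item[(c)] Let $\widetilde B\subset X$ be the strict transform of the divisor of sheaves that are not locally free. The Donaldson class $\mu(\Theta)$ has positive square and is orthogonal to $\widetilde\Sigma$ and $\widetilde B$. Moreover $(\widetilde\Sigma,\widetilde B)\neq0$ \cite{rapagnetta}.
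\item[(d)] A multiple of $\mu(\Theta)$ defines the morphism to the Donaldson-Uhlenbeck compactification. This morphism separates polystable sheaves with different double duals or different singularity cycles (\cite{huybrechts-lehn}, section 8.2). We use this only for the points of $\Omega$, where these data are $\xi^{\oplus2}$ and $2p$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-lattice} (3)]
The manifold $X$ has no odd cohomology, so $D(X)=H^2\cdot H^4$. Every class annihilated by $\g$ lies in degree $6$ and is annihilated by $H^2$, hence is orthogonal to $D(X)$. By Lemma \ref{lem-class}, the space $N(X)\otimes\RR$ is therefore the summand $\RR^{\oplus240}$ of Theorem \ref{thm-gklr}. We use real coefficients below.

\smallskip
\underline{Step 1:} (The span of $256$ fibers).
Let $\pi:X\rightarrow\overline Y$ be the Stein factorization of the morphism in (d). By (c) and the Fujiki relation, $\mu(\Theta)^6>0$ and $\mu(\Theta)^5\widetilde\Sigma=\mu(\Theta)^5\widetilde B=0$. So $\pi$ is birational and contracts both divisors.

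Let $F_x$ be the fiber of $\pi$ containing $Q_x$. These $256$ fibers are distinct, by (d). The group $\Gamma$ fixes $\mu(\Theta)$, so it permutes them, simply transitively. Let $U_x\subset H^6(X)$ be the span of the three-dimensional components of $F_x$, and set $d=\dim U_x$. By Theorem \ref{thm-definite},
\[
U:=\bigoplus_{x\in\Omega}U_x
\]
is an orthogonal direct sum and is negative definite. As a representation of $\Gamma$, it consists of $d$ copies of the regular representation.

\smallskip
\underline{Step 2:} (The inequality $d\geq2$).
Fix $x\in\Omega$ and set $q=[Q_x]$. A general fiber of $\widetilde\Sigma\rightarrow\Sigma$ specializes to a non-zero effective one-cycle in $Q_x$, and $b_2(Q_x)=1$. Theorem \ref{thm-markman} (\ref{item-curve}), applied to $X\rightarrow Y$, thus gives a constant $c\neq0$ such that
\[
\int_Xq\,\alpha^3=c\,(\widetilde\Sigma,\alpha)^3,\qquad\alpha\in H^2(X).
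\]
Choose a component $E$ of $\widetilde B$ with $(\widetilde\Sigma,E)\neq0$. Let $s$ be the monodromy operator attached to $E$ and $\pi$ by Theorem \ref{thm-markman} (\ref{item-reflection}), and set $q'=s(q)$. The class $q'$ is integral, of square $-4$. It lies in $U_x$, since $s$ is induced by a cycle supported on $X\times_{\overline Y}X$. Furthermore,
\[
\int_Xq'\alpha^3=c\,(s(\widetilde\Sigma),\alpha)^3.
\]
Now $s(\widetilde\Sigma)$ is $\widetilde\Sigma$ plus a non-zero multiple of $E$, and so is not proportional to $\widetilde\Sigma$. Hence $q$ and $q'$ are linearly independent.

\smallskip
\underline{Step 3:} (Counting characters).
By (b), the group $\Gamma$ commutes with $\g$. So each eigenspace $H_\chi\subset H^*(X)$ is a $\g$-submodule.

The construction of $X$ spreads out to a smooth projective family over a dense Zariski open subset of the space of sextics $f$ defining the curves $y^2=f(x)$. The relative two-torsion groups act on this family. Its monodromy operators are graded ring automorphisms, so they normalize $\g$. They also normalize the action of $\Gamma$. Set $W=J[2]\cong\widehat J[2]$, with the Weil pairing $\langle\bullet,\bullet\rangle$. The monodromy permutes the six roots of $f$ in all possible ways. It therefore acts on $\Gamma\cong W\oplus W$, and on the character group $\Gamma^\vee\cong W\oplus W$, through the diagonal action of the full group $Sp(W)\cong\mathfrak S_6$.

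The summands $V_{(3)}$ and $V_{(1,1,1)}$ are the only irreducible submodules of their respective dimensions, $210$ and $120$. So $\Gamma$ acts on each by an $Sp(W)$-invariant character, which must be trivial.

Let $\Xi$ be the set of non-trivial characters $\chi$ such that $\g$ annihilates $H_\chi$. It is $Sp(W)$-invariant. At most $135$ of the $255$ non-trivial characters occur in $V^{\oplus135}$, so $|\Xi|\geq120$. By Steps 1 and 2,
\[
240\ \geq\ \sum_{\chi\in\Xi}\dim H_\chi\ \geq\ d\,|\Xi|\ \geq\ 240.
\]
Equality holds throughout. Consequently $|\Xi|=120$, the classes $q,q'$ form a basis of $U_x$, and
\begin{equation}\label{eq-N}
N(X)\otimes\RR=\bigoplus_{\chi\in\Xi}(U\cap H_\chi).
\end{equation}

\smallskip
\underline{Step 4:} (The Fourier transform of $\Xi$).
We claim that
\begin{equation}\label{eq-eight}
\sum_{\chi\in\Xi}\chi(g)=\pm8\qquad\mbox{for all non-zero } g\in\Gamma.
\end{equation}
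By Witt's theorem, $Sp(W)$ has five orbits of non-zero pairs $(v,w)\in W\oplus W$. Three have size $15$; they consist of the pairs $(v,0)$, $(0,v)$ and $(v,v)$. The independent orthogonal pairs form an orbit of size $90$, and the non-orthogonal pairs one of size $120$. The group $GL_2(\FF_2)$ permutes the three small orbits and preserves the other two. So, after a linear change of coordinates, $\Xi$ is one of the sets
\[
\{\langle v,w\rangle=1\},\qquad\{w\neq0,\ \langle v,w\rangle=0\}.
\]
We must sum $(-1)^{\langle v,v'\rangle+\langle w,w'\rangle}$ over $\Xi$, for $(v',w')\neq0$. For the first set the sum is
\[
-\frac12\sum_{v,w\in W}(-1)^{\langle v,w\rangle+\langle v,v'\rangle+\langle w,w'\rangle}
=-8(-1)^{\langle v',w'\rangle}.
\]
For the second, the sum of $(-1)^{\langle v,v'\rangle}$ over $v\in w^\perp$ is $8$ if $v'\in\{0,w\}$, and $0$ otherwise. The total is $8(-1)^{\langle v',w'\rangle}$ if $v'\neq0$, and $-8$ if $v'=0$. This proves (\ref{eq-eight}).

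\smallskip
\underline{Step 5:} (The estimate).
Let $\ell\in N(X)$ be a non-zero integral class. It lies in $U$, by (\ref{eq-N}). The space $U$ is definite, and is spanned by the $\Gamma$-translates of $q$ and $q'$. So for one of these two classes, say $q_0$, the integer valued function
\[
a(g):=\ell\cdot g(q_0)
\]
on $\Gamma$ is non-zero. By (\ref{eq-N}) it is a linear combination of characters in $\Xi$. Fourier inversion gives
\[
256\,a(g)=\sum_{h\in\Gamma}a(h)\sum_{\chi\in\Xi}\chi(g+h).
\]
The term $h=g$ equals $120\,a(g)$. By (\ref{eq-eight}),
\[
136\,|a(g)|\ \leq\ 8\sum_{h\neq g}|a(h)|.
\]
Choosing $g$ with $a(g)\neq0$, we get $\sum_ha(h)^2\geq\sum_h|a(h)|\geq18$. The classes $h(q_0)$ are pairwise orthogonal, of square $-4$. Bessel's inequality in $U$ yields $|\ell\cdot\ell|\geq18/4$, and hence $|\ell\cdot\ell|\geq5$.

This finishes the proof of Theorem \ref{thm-lattice}, and with it that of Theorem \ref{thm-main}.
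\end{proof}

\section{Examples}\label{sec-examples}
We keep the notation of section \ref{sec-kummer}.

\begin{example}
Let $m=n+1$ be an odd prime. Then $N(X)$ consists of the classes $\sum c_\tau b_\tau$ with $\sum c_\tau=0$. It contains the integral classes $b_\tau-b_{\tau'}$, of square $2m$. For $m=3$ we recover the $80$-dimensional space of \cite{hassett-tschinkel}.
\end{example}

\begin{example}
Let $m=4$, and let $\tau\in G$ have order two. Set $\ell=(b_0-b_\tau)/2$. Every character of order at most two is trivial on $\tau$, so $\ell\in N(X)$. We have $\ell\cdot\ell=-2$. Moreover $\ell$ pairs integrally with all the classes $b_{\tau'}$, and with all its own images under affine transformations of $G$. So these tests do not rule out a Lagrangian sphere of class $\ell$ in $K_3(A)$. It is Lemma \ref{lem-congruence}, applied to a plane not containing $\tau$, that shows that $\ell$ is not integral.
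\end{example}

\section{Generalizations}\label{sec-generalizations}

\subsection{Smooth spheres and Lefschetz fibrations}
The symplectic form entered the proof of Theorem \ref{thm-main} only through the normal bundle. Vanishing cycles of a Lefschetz fibration are spheres with the same normal bundle $T^*S^{2n}$. Theorem \ref{thm-lattice} thus gives the following.

\begin{cor}
Let $X'$ be a closed smooth manifold, homotopy equivalent to a hyperk\"ahler manifold of known type and of complex dimension $2n\geq4$. No embedded $2n$-dimensional rational homology sphere in $X'$ has normal Euler number $\pm1$ or $\pm2$. In particular, a smooth Lefschetz fibration with fiber $X'$ has no critical points.
\end{cor}

\subsection{Ricci-flat K\"ahler manifolds}
\begin{cor}
Let $Z$ be a compact K\"ahler manifold of even complex dimension $d\geq4$, with $c_1(Z)=0$ in $H^2(Z,\RR)$. Suppose that $Z$ contains a sphere which is Lagrangian for some symplectic form. Then the universal cover of $Z$ is compact. It is either a Calabi-Yau manifold with holonomy $SU(d)$, or a hyperk\"ahler manifold not of known type.
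\end{cor}

\begin{proof}
The sphere lifts to every finite \'etale cover. By the decomposition theorem \cite{beauville}, we may assume that $Z$ is a product of a torus and of simply connected manifolds with holonomy $SU(k)$ or $Sp(k)$. The class $\ell\in H_d(Z,\QQ)$ of the sphere has square $\pm2$. So $Z$ is not a torus, as tori are aspherical.

Suppose that $Z=Z_1\times Z_2$, with $0<\dim_\CC Z_1\leq d/2$. The image of $\ell$ in $H_d(Z_1,\QQ)$ vanishes. This is clear if $\dim_\CC Z_1<d/2$. Otherwise $H^d(Z_1,\RR)$ is spanned by a power of a K\"ahler class, and that class pulls back to zero on $S^d$. As $\ell$ annihilates all products, the K\"unneth formula shows that it comes from $\{z\}\times Z_2$. Then $\ell\cdot\ell=0$, a contradiction.

So $Z$ has a single factor, which is simply connected, and Theorem \ref{thm-main} applies.
\end{proof}

\end{document}
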